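\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dis}{\mathrm{distinct}}
\newcommand{\idt}{\mathrm{identical}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ent}{Ent}
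\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Necessary and Sufficient Measurement Conditions for\\ Subgaussian Multi-Sensor Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parallel acquisition system is efficient when the number of measurements per sensor falls in proportion to the number of sensors. For subgaussian sampling, we determine which systems are efficient in the sense of the Restricted Isometry Property. Given the sensor profiles, the sparsity basis and an arbitrary family of admissible supports, we identify a number of measurements that is necessary, and that is sufficient after multiplication by $\ln N\ln m$. This holds for all profiles when the sensors sample independently, and for all normal profiles when they share one sampling matrix. Coherence-based conditions can exceed this number by a factor equal to the number of sensors, up to a logarithm. Both results follow from one inequality, valid for every random matrix that is linear in independent subgaussian variables. We show that its logarithmic factor is optimal, and we use a construction from private information retrieval to show that its second variance parameter cannot be removed. As applications, we obtain universal recovery from identical sampling with diagonal profiles, the uniform guarantee for sparse and distributed signals that Chun and Adcock anticipated, and a $C$-fold reduction of Fourier samples with $C$ random profiles.
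\end{abstract}

\section{Introduction}
Compressed sensing (CS) recovers a sparse vector $x\in\bbC^N$ from noisy values of $Ax$, where $A\in\bbC^{m\times N}$ and $m\ll N$. One draw of a random matrix $A$ serves for all sparse $x$ if it has the \textit{Restricted Isometry Property (RIP)}. For matrices with i.i.d.\ subgaussian entries, the required $m$ is known up to a constant. For the correlated matrices that model physical devices, one usually has only a sufficient condition, expressed through a coherence parameter. When the coherence is large, such a condition does not tell us whether the device or the estimate is at fault.

\subsection{Parallel acquisition}\label{ss:setup}
In the model of Chun and Adcock \cite{CA17,CA}, $C$ sensors observe the signal $Ux$, where $U\in\bbC^{N\times N}$ is unitary. Sensor $c$ applies a fixed \textit{profile} $H_c\in\bbC^{N\times N}$ and then a subgaussian matrix $\tilde A_c$ with $m_c$ rows. With $m=\sum_cm_c$, the measurement matrix is
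\begin{equation}\label{Adef}
A=\begin{bmatrix}(Cm_1)^{-1/2}\tilde A_1H_1U\\ \vdots\\ (Cm_C)^{-1/2}\tilde A_CH_CU\end{bmatrix},
\qquad\text{where}\qquad \alpha I\preceq\frac1C\sum_{c=1}^CH_c^*H_c\preceq\beta I
\end{equation}
for some $0<\alpha\le\beta$. Sampling is \textit{distinct} if the $\tilde A_c$ are independent, and \textit{identical} if they are all equal. The second case reflects parallel MRI, where all coils follow one sampling pattern.

The main question is for which profiles and bases $m$ can be taken independent of $C$. For $s$-sparse vectors, equal $m_c$ and distortion $\delta$, it is shown in \cite{CA} that
\begin{equation}\label{old}
m\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Gamma^2\cdot s\cdot\left(\ln^2(2s)\ln(2N)\ln(2m)+\ln(2/\varepsilon)\right)
\end{equation}
suffices with probability $1-\varepsilon$. Here $\Gamma$ is, respectively,
\[
\Gamma_\dis=\alpha^{-1/2}\max_{c,j}\|H_cUe_j\|_2,\qquad
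\Gamma_\idt=\alpha^{-1/2}\max_j\big\|[H_1Ue_j\ \cdots\ H_CUe_j]\big\|.
\]
There is no matching lower bound. In fact, the experiments of \cite{CA} show a gain from additional sensors in cases where $\Gamma^2\ge C$, so that \eqref{old} predicts none.

\subsection{Contributions}
We allow the support of $x$ to range over any family $\cS$ of subsets of $\{1,\ldots,N\}$. Throughout,
\begin{equation}\label{Ldef}
L=\ln(2N)\ln(2m)+\ln(2/\varepsilon).
\end{equation}

\subsubsection{Measurement conditions}
Let $P_S$ be the projection onto the coordinates in $S$, and set
\begin{equation}\label{Updef}
\Upsilon_\dis=\frac1\alpha\max_{S\in\cS}\max_c\|H_cUP_S\|_F^2,\qquad
\Upsilon_\idt=\frac1\alpha\max_{S\in\cS}\max_{\|z\|_2=1}\Big\|\sum_{c=1}^Cz_cH_cUP_S\Big\|_F^2.
\end{equation}
Suppose that the $m_c$ are equal and that $\beta/\alpha$ is bounded. In the identical case suppose also that the profiles are normal, as diagonal and circulant profiles are. Theorems \ref{t:dist} and \ref{t:idt} state that
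\[
m\gtrsim\max\{\Upsilon,C\}\ \text{ is necessary},\qquad
m\gtrsim\delta^{-2}\cdot\max\{\Upsilon,C\}\cdot L\ \text{ is sufficient}.
\]
The necessary condition is already forced by a single support. Thus uniformity over all supports costs at most the factor $L$, for every such system and every signal model. Our sufficient conditions are never more demanding than \eqref{old}, up to constants.

\subsubsection{General subgaussian matrices}
Both theorems are cases of Theorem \ref{t:main}. It bounds the restricted isometry constant of any matrix whose entries are linear in independent subgaussian variables. This includes every centred Gaussian matrix. The bound involves only two variances of the submatrices $AP_S$, and no coherence.

\subsubsection{Examples}
For identical sampling with globally-spread diagonal profiles and $U=I$, one has $s\Gamma^2_\idt=sC$. We show that $\Upsilon_\idt\lesssim C+s\ln(eN/s)$, and that this holds for every $U$. These systems are therefore efficient and universal. We also prove a uniform guarantee for sparse and distributed signals, which was left open in \cite{CA}, and a guarantee for identical Fourier sampling. See \S\ref{s:ex}.

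\subsubsection{Sharpness and scope}
The factor $L$ in Theorem \ref{t:main} is optimal (Proposition \ref{p:log}), although particular systems may need less. One of the two variances is always necessary (Proposition \ref{p:nec}). The other cannot be omitted in general, even at the cost of any power of $L$ (Proposition \ref{p:pir}).

Our necessary conditions concern the RIP, not every conceivable decoder. For identical sampling with non-normal profiles, we give a necessary and a sufficient condition that need not match.

\subsection{Relation to previous work}
The bound \eqref{old}, like the block-diagonal result of Eftekhari, Yap, Rozell and Wakin \cite{EYRW}, rests on the chaos inequality of Krahmer, Mendelson and Rauhut \cite{KMR}. These arguments enclose the sparse vectors in an $\ell^1$ ball, which introduces the coherence, and then use Dudley's integral. We replace both steps. Smaller logarithmic factors were obtained for randomly subsampled convolutions in \cite{MRW,HPX}. The universal bounds of \cite{CA} also have a smaller logarithmic factor, with a parameter at least as large as $\Gamma$. General families of supports are the subject of model-based CS \cite{BCDH}.

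For bounded orthonormal systems, the estimate of Rudelson and Vershynin \cite{RV} was improved by Bourgain \cite{Bou}, by Haviv and Regev \cite{HR}, and recently by Burstein, Iosevich and Krause \cite{BIK}, who use an entropic method. A lower bound is due to B{\l}asiok et al.\ \cite{BLLMR}. Corollary \ref{c:rows} covers these systems, but we do not claim that special case as new.

Several ideas in the proof have precedents. Random sparsification is Maurey's method. Truncating singular values is familiar from the estimation of heavy-tailed matrix means \cite{Min}. Telescoping a concave functional over scales goes back to Talagrand \cite{Tal}; see also van Handel \cite{vH} and, for entropy in the RIP problem, \cite{BIK}. Our orthogonal layers are a matrix counterpart of the level sets in \cite{Bou,HR}. Proposition \ref{p:pir} uses the protocol of Dvir and Gopi \cite{DG}, in a simplified form along the lines of \cite{GKS}. Bri\"et, Naor and Regev \cite{BNR} used related codes to construct counterexamples for tensor norms.

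\subsection{Notation}
We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semi-definite order. The norm $\|Y\|_{L^q}$ is $(\bbE|Y|^q)^{1/q}$. A \textit{subgaussian} vector or matrix has independent real entries of mean zero and variance one, each satisfying $\bbP(|\xi|\ge\phi t)\le2e^{-t^2/2}$ for $t\geq0$. Constants hidden in $\lesssim$ and $\gtrsim$ depend only on $\phi$.

\section{Main results}

\subsection{Preliminaries}
Fix a nonempty family $\cS$ of nonempty subsets of $\{1,\ldots,N\}$. Let $s=\max_{S\in\cS}|S|$, and let $\Sigma_\cS$ be the set of vectors supported in some $S\in\cS$. For a random matrix $A$, put
\[
\Delta(A)=\max_{S\in\cS}\|P_S(A^*A-\bbE A^*A)P_S\|.
\]
The matrix \eqref{Adef} satisfies $\alpha I\preceq\bbE A^*A\preceq\beta I$. Hence $\Delta(A)\le\delta\alpha$ implies the \textit{asymmetric RIP}
\begin{equation}\label{ARIP}
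(1-\delta)\alpha\|x\|_2^2\le\|Ax\|_2^2\le(1+\delta)\beta\|x\|_2^2,\qquad\forall x\in\Sigma_\cS.
\end{equation}
If \eqref{ARIP} holds for all $2k$-sparse vectors and the ratio of its two constants is below $3+2\sqrt2$, then $\ell^1$ minimization recovers $k$-sparse vectors stably and robustly \cite{CA}. For a general model, suppose that \eqref{ARIP} holds for unions of two admissible supports. Then least squares over the model recovers every admissible $x$ from $Ax+e$, with error at most $2\|e\|_2/\sqrt{(1-\delta)\alpha}$. Passing to such unions at most doubles each parameter below.

\subsection{Subgaussian series}
\begin{definition}
A random matrix $A\in\bbC^{m\times N}$ is a \textit{subgaussian series} if its columns are $Ae_j=T_j\xi$, where $\xi\in\bbR^n$ is subgaussian and $T_1,\ldots,T_N\in\bbC^{m\times n}$ are fixed. Its parameters are
\[
b=\max_{S\in\cS}\|P_S\,\bbE(A^*A)P_S\|,\qquad
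\rho=\max_{S\in\cS}\Big\|\sum_{j\in S}T_jT_j^*\Big\|,\qquad
\nu=\max_{S\in\cS}\Big\|\sum_{j\in S}T_j^*T_j\Big\|.
\]
\end{definition}
Since $\sum_{j\in S}T_jT_j^*=\bbE AP_SA^*$, the number $\rho$ is the largest energy that one linear combination of the measurements collects from one support. Similarly, $\nu$ is the largest energy that one direction of $\xi$ contributes to one submatrix $AP_S$.

\begin{theorem}[RIP for subgaussian series]\label{t:main}
Let $A$ be a subgaussian series, let $\Theta=\max\{\rho,\nu\}$ and let $L_0=\ln(2N)\ln(2m)$. For every $q\ge1$,
\[
\|\Delta(A)\|_{L^q}\lesssim\sqrt{b\,\Theta\,(L_0+q)}+\Theta\,(L_0+q).
\]
In particular, for $0<\varepsilon<1$, we have $\Delta(A)\lesssim\sqrt{b\Theta L}+\Theta L$ with probability at least $1-\varepsilon$.
\end{theorem}

\begin{proposition}[Necessity of $\rho$]\label{p:nec}
There is $c_0>0$, depending only on $\phi$, such that for every subgaussian series some $S\in\cS$ satisfies $\bbP(\|AP_S\|^2\ge\rho/2)\ge c_0$.
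\end{proposition}

Thus, if $\bbE A^*A=I$ and $\nu\lesssim\rho$, the RIP requires $\rho\lesssim1$ and follows from $\rho\ll1/L$. The theorem also has a consequence for rows that are not subgaussian.

\begin{corollary}[Independent rows]\label{c:rows}
Let $\Phi\in\bbC^{m\times N}$ have independent rows $a_i^*$, with $\|P_Sa_i\|_2^2\le\Theta$ almost surely for all $i$ and all $S\in\cS$. Let $b=\max_S\|P_S\bbE(\Phi^*\Phi)P_S\|$. Then $\Delta(\Phi)\lesssim\sqrt{b\Theta L}+\Theta L$ with probability at least $1-\varepsilon$.
\end{corollary}

\subsection{Distinct sampling}
Here the measurement condition can be given sensor by sensor. Let
\[
\Upsilon_c=\alpha^{-1}\max_{S\in\cS}\|H_cUP_S\|_F^2,
\]
so that $\Upsilon_\dis=\max_c\Upsilon_c$.

\begin{theorem}[Distinct sampling]\label{t:dist}
Let $A$ be as in \eqref{Adef}, with independent subgaussian $\tilde A_c$, and let $0<\delta,\varepsilon<1$.
\begin{enumerate}
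\item[(i)] If $m_c\gtrsim\delta^{-2}\cdot(\beta/\alpha)\cdot C^{-1}\cdot\Upsilon_c\cdot L$ for every $c$, then \eqref{ARIP} holds with probability at least $1-\varepsilon$.
\item[(ii)] If $\bbP(\|AP_S\|^2\le2\beta)>1-c_0$ for each $S\in\cS$, then $m_c\ge\alpha\Upsilon_c/(4\beta C)$ for every $c$.
\end{enumerate}
\end{theorem}
The hypothesis of (ii) holds whenever \eqref{ARIP} holds with probability greater than $1-c_0$.

\subsection{Identical sampling}
In addition to $\Upsilon_\idt$, define
\[
\Upsilon'=\frac1\alpha\max_{S\in\cS}\Big\|\sum_{c=1}^CH_cUP_SU^*H_c^*\Big\|.
\]

\begin{theorem}[Identical sampling]\label{t:idt}
Let $A$ be as in \eqref{Adef}, with $\tilde A_1=\cdots=\tilde A_C$ subgaussian, and let $0<\delta,\varepsilon<1$.
\begin{enumerate}
\item[(i)] If $m\gtrsim\delta^{-2}\cdot(\beta/\alpha)\cdot\max\{\Upsilon_\idt,\Upsilon'\}\cdot L$, then \eqref{ARIP} holds with probability at least $1-\varepsilon$.
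\item[(ii)] If $\bbP(\|AP_S\|^2\le2\beta)>1-c_0$ for each $S\in\cS$, then $m\ge\alpha\Upsilon_\idt/(4\beta)$.
\item[(iii)] If the $H_c$ are normal, then $\Upsilon'\le(\beta/\alpha)C$. In particular, $m\ge C\ge\alpha\Upsilon'/\beta$.
\end{enumerate}
\end{theorem}

To compare with \eqref{old}, write $V_j=[H_1Ue_j\ \cdots\ H_CUe_j]$. Then
\begin{equation}\label{Vj}
\alpha\Upsilon_\idt=\max_S\Big\|\sum_{j\in S}V_j^*V_j\Big\|,\qquad
\alpha\Upsilon'=\max_S\Big\|\sum_{j\in S}V_jV_j^*\Big\|.
\end{equation}
The triangle inequality gives $\max\{\Upsilon_\idt,\Upsilon'\}\le s\Gamma_\idt^2$. Likewise $\Upsilon_\dis\le s\Gamma_\dis^2$. So the two theorems imply \eqref{old} without its factor $\ln^2(2s)$.

\subsection{Sharpness}
\begin{proposition}[The logarithmic factor]\label{p:log}
Let $N=4^r$ with $r\geq1$, and let $\cS$ consist of all sets of size $\sqrt N$. There is a distinct sampling system with $m=N$, $\bbE A^*A=I$ and $\Theta=N^{-1/2}$ for which $\bbE\Delta(A)\gtrsim\sqrt{\Theta\ln(2N)\ln(2m)}$.
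\end{proposition}

\begin{proposition}[The parameter $\nu$]\label{p:pir}
There is $c>0$ such that, for infinitely many $N$, there are a family $\cS$ and a subgaussian series $A$ with $m\le N^2$ rows such that $\bbE\|Ax\|_2^2=\|x\|_2^2$ on $\Sigma_\cS$ and
\[
\rho\le\exp\left(-c\,\frac{(\ln\ln N)^2}{\ln\ln\ln N}\right),\qquad\text{but}\qquad\bbE\Delta(A)\ge\frac38.
\]
Here $\phi$ is an absolute constant, and $\cS$ consists of the sets with one element in each cell of a fixed partition.
\end{proposition}
In this example $\rho$ is eventually smaller than any fixed power of $1/L_0$. We do not know whether such an example exists for ordinary sparsity, or with $\bbE A^*A=I$ on the whole space.

\section{Examples}\label{s:ex}

\subsection{Diagonal and circulant profiles: universal recovery}
Let $\cS$ consist of all sets of size $s$. Let $H_c=\diag(h_c)$ and $G=[h_1\ \cdots\ h_C]\in\bbC^{N\times C}$, so that $\sum_cz_cH_c=\diag(Gz)$. By Ky Fan's maximum principle, $\|\diag(Gz)UP_S\|_F^2$ is at most the sum of the $s$ largest values of $|(Gz)_j|^2$. Therefore, for every basis $U$,
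\begin{equation}\label{universal}
\Upsilon_\idt\le\alpha^{-1}\max_{|S|=s}\|P_SG\|^2,
\end{equation}
with equality for $U=I$. Universal recovery under identical sampling is thus governed by the largest $s\times C$ submatrix norm of $G$. The same holds for circulant profiles, with $h_c$ the vector of eigenvalues and with equality for the Fourier basis.

Now let the entries of $G$ be independent and uniform on $\{\pm1\}$ or on the unit circle. These are the \textit{globally-spread} profiles of \cite{CA}, and $\alpha=\beta=1$. The standard norm bound for subgaussian matrices \cite[Thm.~5.39]{Ver} and a union bound over $S$ give
\[
\max_{|S|=s}\|P_SG\|^2\lesssim C+s\ln(eN/s)
\]
with probability at least $1-(eN/s)^{-s}$. For such a $G$ and each $U$, Theorem \ref{t:idt} yields the RIP with
\[
m\gtrsim\delta^{-2}\cdot\big(C+s\ln(eN/s)\big)\cdot L.
\]
For $U=I$, condition \eqref{old} asks for more than $Cs$ measurements. The circulant version with the Fourier basis is case (d) of the experiments in \cite{CA}. The gain seen there under identical sampling therefore holds for every support, up to logarithms.

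\subsection{Sparse and distributed signals}
Partition $\{1,\ldots,N\}$ into $I_1,\ldots,I_C$. Let $\cS$ consist of the sets with $k$ elements in each $I_l$, so that $s=Ck$. Let $U=I$ and $H_c=\diag(h_c)$, and suppose that the support of each $h_c$ meets at most $w$ of the cells. This includes perfectly-partitioned and banded profiles.

Write $c\sim l$ if the support of $h_c$ meets $I_l$. Since $\sum_c|h_c(j)|^2\le C\beta$, the Cauchy--Schwarz inequality gives, for unit $z$,
\[
\sum_{j\in S}\Big|\sum_cz_ch_c(j)\Big|^2\le kC\beta\sum_l\sum_{c\sim l}|z_c|^2\le ws\beta.
\]
Hence $\Upsilon_\dis\le\Upsilon_\idt\le ws\beta/\alpha$, and $\Upsilon'\le s\beta/\alpha$. For both kinds of sampling, with equal $m_c$, property \eqref{ARIP} holds with probability $1-\varepsilon$ once
\[
m\gtrsim\delta^{-2}\cdot(\beta/\alpha)^2\cdot w\cdot s\cdot L.
\]
This is a uniform guarantee, independent of $C$, of the kind anticipated in \cite[\S4.2]{CA}.

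\subsection{Fourier sampling}
Under identical sampling with diagonal profiles, the profiles and the sampling matrix play symmetric roles. We can therefore place the subgaussian randomness in the profiles.

\begin{corollary}\label{c:mri}
Let all sensors use the same $p=m/C$ rows of the unnormalized discrete Fourier matrix, drawn independently and uniformly. Let $U=I$, let the $H_c$ be diagonal with independent random signs, and let $0<\delta<1$. If $m\gtrsim\delta^{-4}sL^2$, then with probability at least $1-2\varepsilon$ the matrix \eqref{Adef} has the RIP of order $s$ with constant $\delta$.
\end{corollary}
\begin{proof}
Let $\tilde A$ be the sampling matrix and let $\delta_0=\Delta(p^{-1/2}\tilde A)$. By Corollary \ref{c:rows}, with probability $1-\varepsilon$ we have $\delta_0\lesssim\sqrt{sL/p}+sL/p$. Fix such an $\tilde A$. Then $A$ is a subgaussian series in the signs, and its conditional second moment is $\bbE A^*A=I$. Different columns use different signs, so $\nu=1/C$. Moreover $\rho=m^{-1}\max_S\|\tilde AP_S\|^2\le(1+\delta_0)/C$. Thus $\Theta L\lesssim L/C+sL^2/m$.

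The product of $L/C$ and $sL/p$ is $sL^2/m$, so one of the two is at most a small multiple of $\delta^2$. In the first case apply Theorem \ref{t:main}. In the second case $\delta_0\le\delta$. This suffices, because each $H_c$ preserves norms and supports.
\end{proof}

\subsection{Block-diagonal and other structured matrices}
For $H_c=\sqrt C P_{I_c}$, the matrix $AU^*$ is block diagonal with independent blocks. Theorem \ref{t:dist} shows that block $c$ needs $\max_S\|P_{I_c}UP_S\|_F^2$ rows, up to the factor $\delta^{-2}L$. This replaces the sufficient conditions of \cite{EYRW,CA} by a two-sided estimate for every basis.

For the partial random circulant and Gabor matrices of \cite{KMR}, one has $\|T_j\|=m^{-1/2}$, so $\Theta\le s/m$. Theorem \ref{t:main} gives the RIP for $m\gtrsim\delta^{-2}sL$.

\section{Outline of the proofs}\label{s:outline}
For a unit vector $x\in\Sigma_\cS$ we have $Ax=X\xi$, where
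\[
X=\sum_jx_jT_j=\sum_{j:\,x_j\ne0}|x_j|^2\,\frac{T_j}{\overline{x_j}}.
\]
So $X$ is the mean of a random matrix that equals $T_j/\overline{x_j}$ with probability $|x_j|^2$. This matrix may be very large, but its two second moments are bounded by $\rho$ and $\nu$. Bounds on second moments are convex constraints on a distribution. We use this convex set in place of the $\ell^1$ ball.

Fix $Z_1,\ldots,Z_M\in\bbR^{d\times n}$. Let $\cP$ be the set of probability vectors $\pi\in\bbR^M$ with
\begin{equation}\label{Pdef}
\sum_a\pi_aZ_aZ_a^\top\preceq I,\qquad\sum_a\pi_aZ_a^\top Z_a\preceq I,
\end{equation}
and write $Z(\pi)=\sum_a\pi_aZ_a$. By Jensen's inequality, $\|Z(\pi)\|\le1$ for $\pi\in\cP$.

\begin{theorem}[Chaos inequality]\label{t:chaos}
Let $\cX$ be a finite subset of $\{Z(\pi):\pi\in\cP\}$ with $\|X\|_F^2\le b$ for all $X\in\cX$. Let $\Lambda=\ln(2M)\ln(2d)$. For subgaussian $\xi\in\bbR^n$ and $q\ge1$,
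\[
\Big\|\max_{X\in\cX}\big|\|X\xi\|_2^2-\|X\|_F^2\big|\Big\|_{L^q}\lesssim\sqrt{b(\Lambda+q)}+\Lambda+q.
\]
\end{theorem}

The proof has three main steps. We first encode each $X$ at the accuracies $2^{-k}$. An entropy argument shows that all the scales together cost $\Lambda$, which is what Maurey's method charges for each one. We then use the code to split the range of $X$ into orthogonal layers. Finally we bound the chaos on one layer. Because the layers are orthogonal, their costs add in square.

We use the following known results.
\begin{itemize}
\item[(F1)] \textit{Matrix Bernstein inequality} \cite[Thm.~7.3.1]{Tro}. Let $Y_l$ be independent centred matrices with $\|Y_l\|\le R$, $\sum\bbE Y_lY_l^\top\preceq W_1$ and $\sum\bbE Y_l^\top Y_l\preceq W_2$. Let $v=\max\{\|W_1\|,\|W_2\|\}$. For $y\ge\sqrt v+R/3$,
\[
\bbP\Big(\Big\|\sum_l Y_l\Big\|\ge y\Big)\le4\,\frac{\tr W_1+\tr W_2}{v}\exp\Big(-\frac{y^2/2}{v+Ry/3}\Big).
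\]
\item[(F2)] \textit{Gaussian concentration}. If $f$ is $\lambda$-Lipschitz and $g$ is standard Gaussian, then $\bbP(f(g)>\bbE f(g)+\lambda\sqrt{2t})\le e^{-t}$.
\item[(F3)] \textit{Majorizing measure theorem} \cite{Tal}. A finite subset $\cV$ of a Euclidean space has subsets $\cV_i$, $i\geq0$, with $|\cV_i|\le2^{2^i}$ and $\cV_i=\cV$ for large $i$, such that
\[
\max_{v\in\cV}\sum_{i\ge0}2^{i/2}\operatorname{dist}(v,\cV_i)\lesssim\bbE\max_{v\in\cV}\ip{g}{v}.
\]
\item[(F4)] \textit{Comparison principle} \cite[Lem.~4.6]{LT}. Let $(\zeta_k)$ and $(\zeta_k')$ be sequences of independent symmetric variables with $\bbP(|\zeta_k|>t)\le B\,\bbP(|\zeta'_k|>t)$ for all $t>0$, where $B\geq1$. For vectors $y_k$ in a seminormed space and $q\geq1$, the $L^q$ norm of $\|\sum\zeta_ky_k\|$ is at most $B$ times that of $\|\sum\zeta'_ky_k\|$.
\end{itemize}

\section{Proofs I -- The chaos inequality}
Put $\lambda_k=2^{-k}$, and let $K$ be the least positive integer with $\lambda_K^2d\le1$. Thus $K\lesssim\ln(2d)$. Let $g,g'$ be independent standard Gaussian vectors in $\bbR^n$.

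\subsection{A multiscale code}
\begin{lemma}\label{l:code}
To each $X\in\cX$ one can assign positive integers $i_1,\ldots,i_K$ and matrices $X_1,\ldots,X_K$ such that $X_k$ depends on $X$ only through $(i_1,\ldots,i_k)$, and
\[
\|X-X_k\|\le\lambda_k,\qquad\sum_{k=1}^K\lambda_k^2\ln(2i_k)\lesssim\Lambda.
\]
\end{lemma}
\begin{proof}
Let $\Ent(\pi)=-\sum_a\pi_a\ln\pi_a$. For a matrix $Y$ and $r>0$, consider the compact convex set
\[
\cP(Y,r)=\{\pi\in\cP:\|Z(\pi)-Y\|\le r\}.
\]
For $X\in\cX$, let $E_X(r)$ be the maximum of $\Ent$ over $\cP(X,r)$. This is a nondecreasing function of $r$ with values in $[0,\ln M]$.

Start from $X_0=0$, so that $\|X-X_0\|\le\lambda_0$. Suppose that $Y=X_{k-1}$ has been defined. Write $\lambda=\lambda_k$, so that $\|X-Y\|\le2\lambda$.

\medskip\noindent\textit{Step 1: a list depending only on $k$ and $Y$.}
Let $\sigma$ be the maximizer of $\Ent$ over $\cP(Y,4\lambda)$. Let $\tilde Z_a$ be $Z_a$ with its singular values above $8/\lambda$ replaced by zero. Set $t=\lceil256\lambda^{-2}\ln(16d)\rceil$. For a sequence of indices $a_1,\ldots,a_t$, put $\hat Z=t^{-1}\sum_l\tilde Z_{a_l}$. For $X'\in\cX$ define
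\[
p(X')=\sigma^{\otimes t}\big(\|\hat Z-X'\|\le\lambda/2\big).
\]
Go through $\cX$ in order of decreasing $p$, breaking ties by a fixed rule. Keep an element if its distance from every element already kept exceeds $\lambda$. Call the resulting list $Y_1,Y_2,\ldots$.

Let $i_k$ be the first index with $\|X-Y_{i_k}\|\le\lambda$, and set $X_k=Y_{i_k}$. The elements $Y_1,\ldots,Y_{i_k}$ come no later than $X$ in the ordering. Their closed balls of radius $\lambda/2$ are disjoint. Hence
\begin{equation}\label{ik}
i_k\,p(X)\le1.
\end{equation}

\medskip\noindent\textit{Step 2: a distribution that produces $X$.}
Let $\pi$ maximize $\Ent$ over $\cP(X,\lambda/4)$. Write $Z_a-\tilde Z_a=Z_a\Pi_a$, where $\Pi_a$ projects onto the discarded right singular vectors. Then $\Pi_a\preceq(\lambda/8)^2Z_a^\top Z_a$. For unit vectors $v,y$, condition \eqref{Pdef} gives
\[
\Big|\sum_a\pi_a\ip{v}{Z_a\Pi_ay}\Big|\le\Big(\sum_a\pi_a\|Z_a^\top v\|_2^2\Big)^{1/2}\Big(\sum_a\pi_a\|\Pi_ay\|_2^2\Big)^{1/2}\le\frac\lambda8.
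\]
So, if the $a_l$ are drawn independently from $\pi$, then $\|\bbE\hat Z-X\|\le3\lambda/8$.

Apply (F1) to the matrices $\tilde Z_{a_l}-\bbE\tilde Z_{a_l}$, with $R=16/\lambda$, $W_1=tI_d$, $W_2=t\sum_a\pi_aZ_a^\top Z_a$ and $y=t\lambda/8$. By \eqref{Pdef}, $v=t$ and $\tr W_2\le td$. The requirement on $y$ holds because $t\lambda^2\ge256$. We obtain
\[
\bbP\big(\|\hat Z-\bbE\hat Z\|\ge\lambda/8\big)\le8d\exp(-3t\lambda^2/640)\le\tfrac12.
\]
Therefore
\begin{equation}\label{half}
\pi^{\otimes t}\big(\|\hat Z-X\|\le\lambda/2\big)\ge\tfrac12.
\end{equation}

\medskip\noindent\textit{Step 3: change of measure.}
We have $\cP(X,\lambda/4)\subseteq\cP(Y,4\lambda)\subseteq\cP(X,8\lambda)$. Since $\sigma$ maximizes $\Ent$ over the middle set, the derivative of $\Ent$ at $\sigma$ in the direction $\pi-\sigma$ is nonpositive. This forces $\pi_a=0$ whenever $\sigma_a=0$, and it gives $-\sum_a\pi_a\ln\sigma_a\le\Ent(\sigma)$. Hence the relative entropy satisfies
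\[
\KL(\pi\,\|\,\sigma)\le\Ent(\sigma)-\Ent(\pi)\le E_X(\lambda_{k-3})-E_X(\lambda_{k+2})=:D_k.
\]
The data processing inequality, applied to the event in \eqref{half}, gives
\[
tD_k\ge\KL(\pi^{\otimes t}\,\|\,\sigma^{\otimes t})\ge\tfrac12\ln(1/p(X))-\ln2.
\]
With \eqref{ik}, this yields $\ln(2i_k)\le2tD_k+\ln8$. Thus $\lambda_k^2\ln(2i_k)\lesssim D_k\ln(2d)+\lambda_k^2$. The sum of the $D_k$ telescopes and is at most $5\ln M$, which completes the proof.
\end{proof}

\subsection{Orthogonal layers}
\begin{lemma}\label{l:layers}
To each $X\in\cX$ one can assign mutually orthogonal projections $Q_1,\ldots,Q_K$ on $\bbR^d$, with sum $I$, such that $Q_k$ depends only on $(i_1,\ldots,i_k)$, and
\[
\|Q_kX\|\le6\lambda_k,\qquad\sum_{k=1}^K\lambda_k^2\rank Q_k\le b+1.
\]
\end{lemma}
\begin{proof}
Let $R_0=I$. For $1\le k<K$, let $Q_k$ project onto the left singular vectors of $R_{k-1}X_k$ with singular value above $2\lambda_k$. These vectors lie in the range of $R_{k-1}$, so $R_k=R_{k-1}-Q_k$ is again a projection. Finally, let $Q_K=R_{K-1}$.

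For $0\le k<K$ we have $\|R_kX_k\|\le2\lambda_k$, and so $\|R_kX\|\le3\lambda_k$. It follows that $\|Q_kX\|\le\|R_{k-1}X\|\le6\lambda_k$ for $1\le k\le K$.

If $k<K$ and $v$ is a unit vector in the range of $Q_k$, then $\|X^\top v\|_2\ge\|X_k^\top v\|_2-\lambda_k\ge\lambda_k$. Hence $\lambda_k^2\rank Q_k\le\|Q_kX\|_F^2$, and these terms sum to at most $b$. The last term is at most $\lambda_K^2d\le1$.
\end{proof}

\subsection{Estimation of one layer}
\begin{lemma}\label{l:one}
Let $\cY\subset\bbR^{d\times n}$ be a finite set of matrices of norm at most $\lambda$, whose ranges lie in a subspace $V$ of dimension $r$. Put $\psi_g(v)=\max_{Y\in\cY}|\ip{v}{Yg}|$, and suppose that $\bbE\psi_g(v)\le w\|v\|_2$ for all $v\in V$. Let $u\ge1$ and $\kappa=w+\lambda\sqrt u$. With probability at least $1-4e^{-u}$,
\[
\max_{Y\in\cY}|\ip{Yg}{Yg'}|\lesssim\kappa\,(\kappa+\lambda\sqrt r).
\]
\end{lemma}
\begin{proof}
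The function $\psi_g(v)$ is a seminorm in $v$, and it is $\lambda\|v\|_2$-Lipschitz in $g$. By (F2),
\begin{equation}\label{psi}
\bbP\big(\psi_g(v)>(w+\lambda\sqrt{2t})\|v\|_2\big)\le e^{-t},\qquad v\in V.
\end{equation}
We first bound the radius and the Gaussian width of the set $\cV=\{Yg':Y\in\cY\}\subset V$.

The radius is the maximum of $\psi_{g'}$ on the unit sphere of $V$. This is at most twice the maximum on a $1/2$-net, which can be chosen with at most $5^r$ points. By \eqref{psi}, with probability $1-e^{-u}$,
\begin{equation}\label{radius}
\max_{v\in\cV}\|v\|_2\lesssim\kappa+\lambda\sqrt r.
\end{equation}
Let $\gamma$ be an independent standard Gaussian vector in $V$. The width of $\cV$ is at most $\bbE_\gamma\psi_{g'}(\gamma)$. As a function of $g'$, this has mean at most $w\sqrt r$ and Lipschitz constant at most $\lambda\sqrt r$. By (F2), with probability $1-e^{-u}$,
\begin{equation}\label{width}
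\bbE_\gamma\max_{v\in\cV}\ip{\gamma}{v}\lesssim\kappa\sqrt r.
\end{equation}

Fix $g'$ satisfying both bounds, and take the sets $\cV_i$ from (F3). Let $i_0$ be the least integer with $2^{i_0}\ge\kappa^2/\lambda^2$. Then $2^{i_0}\ge u$ and $\lambda2^{i_0/2}\ge w$. Apply \eqref{psi} with $t=3\cdot2^i$ to the vectors in $\cV_{i_0}$ when $i=i_0$, and to those in $\cV_i-\cV_{i-1}$ when $i>i_0$. All these vectors satisfy $\psi_g(v)\le4\lambda2^{i/2}\|v\|_2$, except with probability at most
\[
\sum_{i\ge i_0}2^{2^{i+1}}e^{-3\cdot2^i}\le2e^{-u}.
\]
For $v\in\cV$, let $v_i$ be a nearest point in $\cV_i$. By \eqref{radius}, (F3) and \eqref{width},
\[
\psi_g(v)\le4\lambda2^{i_0/2}\|v_{i_0}\|_2+4\lambda\sum_{i>i_0}2^{i/2}\|v_i-v_{i-1}\|_2\lesssim\kappa(\kappa+\lambda\sqrt r)+\lambda\kappa\sqrt r.
\]
Since $|\ip{Yg}{Yg'}|\le\psi_g(Yg')$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:chaos}}

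\subsubsection{The decoupled Gaussian chaos}
Fix $v\in\bbR^d$, and write $\ip{v}{Z_ag}=\|Z_a^\top v\|_2\gamma_a$, where each $\gamma_a$ is standard normal. For $\pi\in\cP$,
\[
|\ip{v}{Z(\pi)g}|\le\max_a|\gamma_a|\sum_a\pi_a\|Z_a^\top v\|_2\le\|v\|_2\max_a|\gamma_a|.
\]
Therefore $\bbE\max_{X\in\cX}|\ip{v}{Xg}|\le w\|v\|_2$, with $w=\sqrt{2\ln(2M)}$.

Consider a sequence $\mathbf i=(i_1,\ldots,i_k)$ that begins the code of some $X\in\cX$. It determines $Q_k$. Apply Lemma \ref{l:one} to the matrices $Q_kX$, where $X$ ranges over the elements whose code begins with $\mathbf i$. We take $V$ to be the range of $Q_k$, $\lambda=6\lambda_k$, the above $w$, and
\[
u_{\mathbf i}=u+2\sum_{l\le k}\ln(2i_l),\qquad u\geq1.
\]
Since $\sum_{i\geq1}(2i)^{-2}<1/2$, the sum of $e^{-u_{\mathbf i}}$ over all $k$ and $\mathbf i$ is at most $e^{-u}$. So, with probability $1-4e^{-u}$, the conclusion of the lemma holds for every $\mathbf i$.

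On this event, fix $X\in\cX$ and put $\kappa_k=w+6\lambda_k\sqrt{u_{(i_1,\ldots,i_k)}}$. Since $\sum_{k\ge l}\lambda_k^2\le\frac43\lambda_l^2$, Lemma \ref{l:code} gives
\[
\sum_{k=1}^K\kappa_k^2\lesssim K\ln(2M)+u+\sum_{l=1}^K\lambda_l^2\ln(2i_l)\lesssim\Lambda+u.
\]
By Lemma \ref{l:layers} and the Cauchy--Schwarz inequality,
\begin{align*}
|\ip{Xg}{Xg'}|\le\sum_k|\ip{Q_kXg}{Q_kXg'}|
&\lesssim\sum_k\kappa_k^2+\sum_k\kappa_k\lambda_k\sqrt{\rank Q_k}\\
&\lesssim\Lambda+u+\sqrt{b(\Lambda+u)}.
\end{align*}
Integrating this tail bound gives
\begin{equation}\label{gauss}
\Big\|\max_{X\in\cX}|\ip{Xg}{Xg'}|\Big\|_{L^q}\lesssim\sqrt{b(\Lambda+q)}+\Lambda+q.
\end{equation}

\subsubsection{Reduction to the Gaussian case}
This step is standard; compare \cite{KMR}. For a random $n\times n$ matrix $W$, define the seminorm
\[
[W]=\Big\|\max_{X\in\cX}|\tr(XWX^\top)|\Big\|_{L^q}.
\]
We must bound $[\xi\xi^\top-I]$, and \eqref{gauss} bounds $[gg'^\top]$.

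Let $J\subseteq\{1,\ldots,n\}$ be a uniformly random set, and let $\xi'$ be an independent copy of $\xi$. The off-diagonal part of $\xi\xi^\top$ equals $4\bbE_J(P_J\xi)(P_{J^c}\xi)^\top$. For fixed $J$, the product has the law of $(P_J\xi)(P_{J^c}\xi')^\top$, which is a conditional expectation of $\xi\xi'^\top$. So the off-diagonal part contributes at most $4[\xi\xi'^\top]$. Symmetrization and (F4), applied to $\xi$ and then to $\xi'$, give $[\xi\xi'^\top]\lesssim[gg'^\top]$.

For the diagonal part, note that $\xi_k^2$ has an exponentially decaying tail, while $\bbP(|g_kg_k'|>t)\gtrsim e^{-2t}$. Symmetrization and (F4) give $[\diag(\xi_k^2-1)]\lesssim[\diag(g_kg_k')]$. Finally, $\diag(g_kg_k')$ is the average of $(Dg)(Dg')^\top$ over all diagonal sign matrices $D$. Hence $[\diag(g_kg_k')]\le[gg'^\top]$. \qed

\section{Proofs II -- Measurement conditions}

\subsection{Proof of Theorem \ref{t:main}}
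By scaling we may assume that $\Theta=1$. Let $\mathcal G$ be the set of points of the closed unit disc whose real and imaginary parts are multiples of $1/(8\sqrt s)$. Let $\mathcal N$ be the set of $x\in\Sigma_\cS$ with $\|x\|_2\le1$ and all entries in $\mathcal G$. Rounding towards zero moves a unit vector supported in $S\in\cS$ by less than $1/4$, to a point of $\mathcal N$ supported in $S$. Therefore
\begin{equation}\label{net}
\Delta(A)\le2\max_{x\in\mathcal N}\big|\|Ax\|_2^2-\bbE\|Ax\|_2^2\big|.
\end{equation}

Take as atoms the zero matrix and the matrices $T_j/\bar\zeta$, for $1\le j\le N$ and $\zeta\in\mathcal G\setminus\{0\}$. There are $M\le1+289Ns$ of them, so $\ln(2M)\lesssim\ln(2N)$. Given $x\in\mathcal N$, give weight $|x_j|^2$ to $T_j/\overline{x_j}$ whenever $x_j\ne0$, and give the remaining weight to zero. The mean of this distribution is $X=\sum_jx_jT_j$. Its second moments are
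\[
\sum_{j:\,x_j\ne0}T_jT_j^*\preceq I,\qquad\sum_{j:\,x_j\ne0}T_j^*T_j\preceq I.
\]
Also $Ax=X\xi$ and $\|X\|_F^2=\bbE\|Ax\|_2^2\le b$.

To pass to real matrices, replace each $Z$ by the $2m\times n$ matrix $Z^\bbR$ that stacks $\operatorname{Re}Z$ on $\operatorname{Im}Z$. This map is real-linear and preserves Frobenius norms. For real $y,v,v'$, we have $\|Z^\bbR y\|_2=\|Zy\|_2$ and $(Z^\bbR)^\top(v,v')=\operatorname{Re}\big(Z^*(v+\mathrm iv')\big)$. Hence \eqref{Pdef} holds. Theorem \ref{t:chaos} with $d=2m$, together with \eqref{net}, gives the moment bound. The tail bound follows from Markov's inequality with $q=\ln(e/\varepsilon)$. \qed

\subsection{Proofs of Proposition \ref{p:nec} and Corollary \ref{c:rows}}
For the proposition, choose $S$ and a unit vector $v$ with $\sum_{j\in S}\|T_j^*v\|_2^2=\rho$. The variable $Y=\sum_{j\in S}|v^*T_j\xi|^2$ satisfies $Y\le\|AP_S\|^2$ and $\bbE Y=\rho$. Also
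\[
\|Y\|_{L^2}\le\sum_{j\in S}\|v^*T_j\xi\|_{L^4}^2\lesssim\rho.
\]
The Paley--Zygmund inequality gives $\bbP(Y\ge\rho/2)\ge c_0$.

For the corollary, let the $\xi_i$ be independent of each other and of $\Phi$, with
\begin{equation}\label{three}
\bbP(\xi_i=0)=\tfrac12,\qquad\bbP(\xi_i=\sqrt2)=\bbP(\xi_i=-\sqrt2)=\tfrac14.
\end{equation}
Then the $\xi_i^2-1$ are independent uniform signs. By symmetrization, $D=\|\Delta(\Phi)\|_{L^q}$ satisfies
\[
D\le2\,\Big\|\max_{S\in\cS}\Big\|\sum_i(\xi_i^2-1)P_Sa_ia_i^*P_S\Big\|\Big\|_{L^q}.
\]
Given $\Phi$, the maximum equals $\Delta(\diag(\xi)\Phi)$. The matrix $\diag(\xi)\Phi$ is a subgaussian series with $T_j=\diag(\Phi e_j)$. Its parameters $\rho$ and $\nu$ are at most $\Theta$, and its first parameter is at most $b+\Delta(\Phi)$. Theorem \ref{t:main} gives
\[
D\lesssim\sqrt{(b+D)\Theta(L_0+q)}+\Theta(L_0+q).
\]
Since $D$ is finite, we can solve for $D$ and apply Markov's inequality. \qed

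\subsection{Proofs of Theorems \ref{t:dist} and \ref{t:idt}}
In both cases, let $\xi$ list the independent entries of the sampling matrices row by row. Then $b\le\beta$.

For distinct sampling, $T_j$ is block diagonal. For each $c$ it contains $m_c$ copies of the row vector $(Cm_c)^{-1/2}(H_cUe_j)^\top$. Hence
\[
\rho=\max_{S,c}\frac{\|H_cUP_S\|_F^2}{Cm_c}=\max_c\frac{\alpha\Upsilon_c}{Cm_c},\qquad
\nu=\max_{S,c}\frac{\|H_cUP_S\|^2}{Cm_c}\le\rho.
\]
For identical sampling, $T_j=m^{-1/2}I_{m/C}\otimes V_j^\top$ after a permutation of the rows. By \eqref{Vj},
\[
\rho=\alpha\Upsilon_\idt/m,\qquad\nu=\alpha\Upsilon'/m.
\]

In each theorem, the hypothesis of (i) makes $\Theta L$ at most a small multiple of $\delta^2\alpha^2/\beta$. Theorem \ref{t:main} then gives $\Delta(A)\le\delta\alpha$, and hence \eqref{ARIP}. Under the hypothesis of (ii), Proposition \ref{p:nec} gives $\rho\le4\beta$, which is the claim. Finally, for normal profiles,
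\[
\sum_cH_cUP_SU^*H_c^*\preceq\sum_cH_cH_c^*=\sum_cH_c^*H_c\preceq C\beta I.
\]
This proves (iii). \qed

\section{Proofs of Propositions \ref{p:log} and \ref{p:pir}}
In both constructions, the entries of $\xi$ have the distribution \eqref{three}.

\subsection{Proof of Proposition \ref{p:log}}
As in \cite{BLLMR}, we test on subspaces. Index the coordinates by $\bbF_2^{2r}$, and let $U$ be the normalized Walsh--Hadamard matrix. Take $C=N$, $m_c=1$ and $H_c=\sqrt N\,e_ce_c^*$. Then $A=\diag(\xi)U$ and $\rho=\nu=s/N=1/s$, where $s=2^r$.

If $V$ is an $r$-dimensional subspace, then $x=s^{-1/2}\mathbf 1_{V^\perp}$ is $s$-sparse and $Ux=s^{-1/2}\mathbf 1_V$. Thus
\[
\Delta(A)\ge\frac1s\max_V\sum_{i\in V}(\xi_i^2-1).
\]
There are at least $2^{r^2}$ such subspaces, and their indicator vectors are at mutual Euclidean distance at least $\sqrt s$.

We use the Sudakov minoration for Bernoulli processes \cite{Tal}. For $M$ vectors with entries in $[-1,1]$ and mutual distances at least $a$, it states that the expected maximum of their inner products with a random sign vector is $\gtrsim\min\{a\sqrt{\ln M},a^2\}$. Hence $\bbE\Delta(A)\gtrsim\min\{r/\sqrt s,1\}\gtrsim r\sqrt\Theta$. Since $\ln(2N)\ln(2m)\lesssim r^2$, the result follows. \qed

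\subsection{Proof of Proposition \ref{p:pir}}
By a theorem of Grolmusz \cite{Gro}, in the form used in \cite{DG}, there is $c'>0$ such that for all large $r$ there are $u_1,v_1,\ldots,u_J,v_J\in\mathbb Z_6^r$ with $J\ge\exp(c'\ln^2r/\ln\ln r)$ and
\[
\ip{u_i}{v_i}=0,\qquad\ip{u_l}{v_i}\in\{1,3,4\}\quad(l\ne i).
\]
The $u_i$ are distinct, so $J\le6^r$. Below, these vectors are reduced modulo $2$ or $3$ as needed.

\subsubsection{The matrix}
Index the $N=6^{r+1}$ columns by $(t,z,a)\in\{0,1\}\times\bbF_2^r\times\bbF_3^{r+1}$. Let $\cS$ consist of the sets containing exactly one $a$ for each pair $(t,z)$. For $a=(a_0,a')$, put $f_i(a)=a_0-\ip{a'}{v_i}\in\bbF_3$. Let $\omega=e^{2\pi\mathrm i/3}$ and $\chi_i(z)=(-1)^{\ip{u_i}{z}}$. For $1\le i\le J$ and $k\in\bbF_3$, define
\[
(B_{ik}x)(z)=\sum_a\omega^{f_i(a)}x_{0,z,a}-\omega^{2k\chi_i(z)}\sum_a\omega^{-f_i(a)}x_{1,z+v_i,a},\qquad z\in\bbF_2^r.
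\]
Let $A$ stack the blocks $(3J)^{-1/2}\xi_{ik}B_{ik}$. It has $3J2^r\le N^2$ rows.

If $x\in\Sigma_\cS$, each sum over $a$ has at most one nonzero term. Hence $\|B_{ik}x\|_2^2\le2\|x\|_2^2$. Averaging over $k$ removes the cross terms, so $\frac13\sum_k\|B_{ik}x\|_2^2=\|x\|_2^2$ and $\bbE\|Ax\|_2^2=\|x\|_2^2$. The matrix $\bbE AP_SA^*$ is block diagonal, with blocks $(3J)^{-1}B_{ik}P_SB_{ik}^*$. Thus $\rho\le2/(3J)$, which gives the stated bound.

\subsubsection{A vector with a large deviation}
For $\theta\in\bbF_3^J$, define $a_\theta(z)=\sum_l\theta_l\chi_l(z)(1,u_l)\in\bbF_3^{r+1}$. Then, in $\bbF_3$,
\[
f_i(a_\theta(z))+f_i(a_\theta(z+v_i))
=\sum_l\theta_l\chi_l(z)\big(1-\ip{u_l}{v_i}\big)\big(1+(-1)^{\ip{u_l}{v_i}}\big)=2\theta_i\chi_i(z).
\]
Indeed, $(1-y)(1+(-1)^y)$ vanishes modulo $3$ for $y\in\{1,3,4\}$.

Let $x_\theta\in\Sigma_\cS$ be the normalized indicator of $\{(t,z,a_\theta(z))\}$. The identity shows that $\|B_{ik}x_\theta\|_2^2$ equals $0$ if $k=\theta_i$, and $3/2$ otherwise. Choose each $\theta_i$ to maximize $\xi_{ik}^2$ over $k$. Then
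\[
\|Ax_\theta\|_2^2=\frac1{2J}\sum_{i=1}^J\Big(\sum_k\xi_{ik}^2-\max_k\xi_{ik}^2\Big).
\]
This has mean $\frac12(3-\frac74)=\frac58$. Since $\Delta(A)\ge1-\|Ax_\theta\|_2^2$, we conclude that $\bbE\Delta(A)\ge3/8$. \qed

\end{document}
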